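# Convergence and Perpetual Motion of Opinions on Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a population in which every agent repeatedly adopts the average of the opinions within distance one of her own. When opinions lie in $\mathbb R^d$, these Hegselmann–Krause dynamics converge, whichever norm measures distance. Hegarty, Martinsson, and Wedin proved convergence on the circle and asked about higher-dimensional tori. We show that the answer depends on the norm. For a Euclidean norm, every trajectory on every flat torus converges at a geometric rate, even though the influence network may change forever. For the maximum norm, and for every other $\ell^p$ norm with $p\neq2$, every sufficiently large flat torus of dimension at least two carries an open set of initial profiles that do not converge. In dimension at least three the classification is complete: convergence is guaranteed on large tori if and only if the norm comes from an inner product.

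## 1. Introduction

Consider a group of people who revise their opinions by compromise. Each listens to those whose views are close to her own and moves to the average of what she hears. Some opinions are naturally periodic: the hour at which to meet, the day of the year on which to hold an event, a compass heading. When several such issues are discussed at once, an opinion is a point of a torus. We must then also say what "close" means. An agent may weigh disagreements on different issues against each other, which suggests the Euclidean norm. Or she may insist on near-agreement on each issue separately, which gives the maximum norm.

The question we study is whether opinions settle down. In $\mathbb R^d$ they do, under any norm, because the extreme members of an interacting group are pulled inward. On a torus a group can wrap around the space and have no extreme members, so the attraction between its members need never be exhausted. Hegarty, Martinsson, and Wedin (2016) showed that opinions nevertheless converge on the circle, and they left higher-dimensional tori open. They also pointed out that, with several issues, the maximum norm may be the more natural modeling choice.

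Our first result, Theorem 1, establishes convergence for Euclidean norms in all dimensions. The approach is spectral. Each influence network has an associated quadratic measure of disagreement. In the network's eigenbasis, one sees that a round of averaging removes a fixed fraction of the excess of this quantity over its minimum. Only finitely many minima can occur, and this suffices. We do not need the network to stabilize, and Proposition 1 shows that it may fail to.

Our main result, Theorem 2, is that other norms behave in the opposite way. All agents have the same confidence region and all influence is mutual, yet some agent can move by a fixed amount in every round forever. This happens on every sufficiently large torus, and it survives small changes in initial opinions. It happens for all non-Euclidean norms in dimension at least three, and for all $\ell^p$ norms with $p\ne2$ in dimension two. The only norms we leave undecided are a special planar family, the non-Euclidean Radon norms.

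The feature of the norm that matters is the symmetry of orthogonality. A displacement along one link changes the length of a second link, and vice versa. Under an inner product these two effects are equal to first order. Under other norms they can have opposite signs, and we use this to make an opinion rotate.

### 1.1. Related work

The model is due to Hegselmann and Krause (2002). Convergence in $\mathbb R^d$ for every norm follows from the stabilization theorem of Lorenz (2005). Blondel, Hendrickx, and Tsitsiklis (2009) posed the problem on the circle. Hegarty, Martinsson, and Wedin (2016) solved it, and Charron-Bost, Függer, and Nowak (2015) gave another proof. The argument of Hegarty, Martinsson, and Wedin uses the cyclic order of the agents to show that the network changes only finitely often. The question about higher-dimensional tori appears in Section 4 of their paper.

The ingredients of Theorem 1 have precedents. The energy we use goes back to Roozbehani, Megretski, and Frazzoli (2008), and Martinsson (2016) bounded its decrease in $\mathbb R^d$ by means of the spectral gap. The estimate of that gap follows Landau and Odlyzko (1981). Combining an error bound with a separation of critical values is a familiar route to linear convergence in optimization; see Luo and Tseng (1993) and, for minima of finitely many functions, Li and Pong (2018).

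Non-convergence has recently been found when agents have *different* radii; see Hegarty, Ognissanti, and Wedin (2026). Like theirs, our example uses clusters of unequal sizes, with nearly immobile clusters driving a mobile one. In their setting influence can be one-directional, so a cluster can pull without being pulled. That is impossible here, and we rely on the topology of the torus to hold clusters in place. The one external result about normed spaces that our classification needs is a theorem of Birkhoff (1935) and James (1947), stated as Fact 2.

## 2. Model, Basic Facts, and Definitions

This section sets up the dynamics and records two facts for later use.

### 2.1. Opinions and updating

Fix a norm $\|\cdot\|$ on $\mathbb R^d$ and a lattice $\Gamma\subset\mathbb R^d$ of full rank. The norm is *Euclidean* if it comes from an inner product. Opinions lie in the flat torus $\mathbb R^d/\Gamma$, with the quotient metric. We measure the size of the torus by
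$$\sigma(\Gamma)=\min\{\|\gamma\|:\gamma\in\Gamma\setminus\{0\}\}.$$
The following assumption, which is also made on the circle, ensures that averages are well defined.

**Assumption 1.** $\sigma(\Gamma)>2$.

There are $n\ge2$ agents, and we represent the opinion of agent $i$ by a point $x_i\in\mathbb R^d$. A *link* of the profile $x$ is a triple $(i,j,\gamma)$ with $\gamma\in\Gamma$ and $\|x_j+\gamma-x_i\|\le1$. The set $G(x)$ of links is the *influence network*. It contains $(i,i,0)$, and it contains $(j,i,-\gamma)$ whenever it contains $(i,j,\gamma)$. By Assumption 1, each ordered pair $(i,j)$ has at most one link. Writing $d_i(t)$ for the number of links starting at $i$, the update rule is
$$x_i(t+1)=\frac1{d_i(t)}\sum_{(j,\gamma):\,(i,j,\gamma)\in G(x(t))}\bigl(x_j(t)+\gamma\bigr).\tag{1}$$
A trajectory *converges* if every opinion has a limit in the torus. Since $\|x_i(t+1)-x_i(t)\|\le1$, this norm equals the distance moved on the torus.

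Equivalently, a profile is a $\Gamma$-periodic population in $\mathbb R^d$, each member of which moves to the mean of those within distance one. Agents who share an opinion always continue to do so. We may therefore give agents positive rational *masses* and take weighted means: clearing denominators recovers (1).

### 2.2. Stability of trajectories

**Fact 1.** Suppose that along a trajectory $x(t)$ all the distances $\|x_j(t)+\gamma-x_i(t)\|$ differ from $1$ by more than $2\kappa$. If another trajectory satisfies $\max_i\|x'_i(t)-x_i(t)\|\le\kappa$ at $t=0$, then it does so at all times.

*Proof.* If the bound holds at time $t$, the two profiles have the same links. By (1), each difference $x_i'(t+1)-x_i(t+1)$ is then an average of differences at time $t$. ∎

### 2.3. Orthogonality in a normed space

**Definition 1.** A vector $x$ is *orthogonal* to $y$, written $x\perp y$, if $\|x+ty\|\ge\|x\|$ for all real $t$. The norm is *skew* if there are vectors with $x\perp y$ but not $y\perp x$.

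**Fact 2** (Birkhoff, 1935; James, 1947). If $d\ge3$, a norm on $\mathbb R^d$ is skew if and only if it is not Euclidean.

Planar norms that are not skew are called *Radon norms*. For $d\geq 2$ and $p\ne2$, the $\ell^p$ norm is skew, as the first two coordinates show. For $p=\infty$ take $x=(1,1)$ and $y=(0,1)$. For $p=1$ take $x=(1,0)$ and $y=(1,1)$. For $1<p<\infty$ take $x=(2,1)$ and $y=(1,-2^{p-1})$. The derivative of the norm at $x$ vanishes on $y$, while its derivative at $y$, applied to $x$, is a positive multiple of $2-2^{(p-1)^2}\neq0$.

## 3. Euclidean Norms: Opinions Settle, Networks Need Not

We begin with the positive answer.

**Theorem 1** (Convergence). Suppose the norm is Euclidean. Then every trajectory converges, and there is a constant $C$, depending on the trajectory, such that
$$\|x_i(t)-x_i(\infty)\|\le C\,(1-n^{-3})^t\qquad\text{for all } i,t.$$
Moreover, the total distance traveled by any agent is bounded by a constant depending only on $n$ and the torus.

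*Proof.* Let $\rho=1-n^{-3}$, and let $\operatorname{dist}$ denote distance on the torus. For a profile $y$ and an influence network $G$, define
$$E(y)=\sum_{i,j}\min\{1,\operatorname{dist}(y_i,y_j)^2\},\qquad E_G(y)=\sum_{(i,j,\gamma)\in G}\|y_j+\gamma-y_i\|^2+n^2-|G|.$$
Comparing the terms for each ordered pair gives $E(y)\le E_G(y)$, with equality if $G=G(y)$.

The function $E_G$ is a nonnegative convex quadratic, so it attains a minimum value $E_G^*$. Changing the representatives of the opinions only translates the argument of $E_G$, and so does not affect $E_G^*$. Profiles with representatives in a fixed bounded fundamental domain have only finitely many possible networks. Hence the numbers $E^*_{G(x)}$ form a finite set $\mathcal E$, determined by $n$ and the torus.

Fix $t$ and let $G=G(x(t))$. Let $W$ be its symmetric $0$–$1$ adjacency matrix, which has ones on the diagonal, and put $D=\operatorname{diag}(d_i)$ and $P=D^{-1}W$. The matrix $P$ has real eigenvalues $\lambda_\ell$ and eigenvectors $u^\ell$ that are orthonormal for the inner product $u^{\mathsf T}Du'$. We claim that
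$$\lambda_\ell=1\quad\text{or}\quad|\lambda_\ell|\le\rho.\tag{2}$$

Let $u$ be a normalized eigenvector with eigenvalue $\lambda\ne1$. As $\sum_i d_i\le n^2$, some entry has absolute value at least $1/n$. The sum $\sum d_iu_i$ vanishes on each connected component, so a path of fewer than $n$ edges leads from that entry to one of opposite sign. The Cauchy–Schwarz inequality along this path gives
$$1-\lambda=\tfrac12\sum_{i,j}W_{ij}(u_i-u_j)^2\ge n^{-3}.$$
At the other end of the spectrum, the diagonal terms give
$$1+\lambda=\tfrac12\sum_{i,j}W_{ij}(u_i+u_j)^2\ge2\sum_iu_i^2\ge 2/n.$$
This proves (2).

Let $x^*$ minimize $E_G$. The first-order condition says that $x^*$ is fixed by the affine map (1) with network $G$. Expand $x_i(t)-x_i^*=\sum_\ell u_i^\ell c_\ell$, with $c_\ell\in\mathbb R^d$. The update multiplies each $c_\ell$ by $\lambda_\ell$. Therefore
$$\begin{aligned}
g_t:=E(x(t))-E_G^*&=2\sum_\ell(1-\lambda_\ell)\|c_\ell\|^2,\\
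E_G(x(t+1))-E_G^*&=2\sum_\ell(1-\lambda_\ell)\lambda_\ell^2\|c_\ell\|^2,\\
\sum_id_i\|x_i(t+1)-x_i(t)\|^2&=\sum_\ell(1-\lambda_\ell)^2\|c_\ell\|^2.
\end{aligned}$$
Write $E_t^*=E^*_{G(x(t))}$. From (2) and $E\le E_G$ we obtain
$$E(x(t+1))-E_t^*\le\rho^2g_t,\qquad \|x_i(t+1)-x_i(t)\|\le\sqrt{g_t}.\tag{3}$$

In particular, $E(x(t))$ is nonincreasing. If $t<t'$ and $E_t^*=E_{t'}^*$, it follows that
$$g_{t'}\le E(x(t+1))-E_t^*\le\rho^2g_t.$$
Since $g_t\le n^2$, the sum of $\sqrt{g_t}$ over the times sharing one value of $E_t^*$ is at most $n/(1-\rho)=n^4$. By (3), each agent travels a total distance of at most $n^4|\mathcal E|$, so the trajectory converges.

Finally, $g_t\to0$, so $E_t^*=E(x(t))-g_t$ converges. As it lies in a finite set, it is eventually constant. From then on $g_{t+1}\le\rho^2g_t$, and summing the step lengths in (3) gives the stated rate. ∎

### 3.1. A network that changes forever

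On the circle the influence network is eventually constant. This is false already in dimension two.

**Proposition 1.** On a two-dimensional torus with the usual Euclidean norm, there is a trajectory along which two agents are linked at all even times and at no odd time.

*Proof.* Let $\Gamma=4\mathbb Z\times3.024\,\mathbb Z$. On each of the vertical circles with first coordinate $0$ and $2$, place a mass $235$ at height $0$, masses $150$ at heights $\pm0.525$, and a mass $125$ at height $1.512$. The gaps are $0.525$ and $0.987$, so each cluster sees exactly the two adjacent clusters on its circle. Since $235\cdot0.525=125\cdot0.987$, each circle is in equilibrium. Add two bystanders of mass $132$, at $(1,0)$ and $(3,0)$.

On both circles, raise the clusters of masses $235$, $150$, and $125$ by $u$, $v$, and $w$, respectively. If these amounts are at most $0.002$ in absolute value, the links within each circle are unchanged. A bystander sees the two clusters of mass $235$ if $u=0$, and sees no other cluster if $u\ne0$. The bystanders therefore stay put, all horizontal pulls cancel, and
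$$u'=\frac{235u+300v}{535+264\cdot\mathbf 1\{u=0\}},\qquad v'=\frac{235u+150v+125w}{510},\qquad w'=\frac{300v+125w}{425}.$$
For $0<\delta\le10^{-4}$ this gives
$$\delta\,(0,5,-12)\ \mapsto\ \delta\left(\tfrac{1500}{799},-\tfrac{25}{17},0\right)\ \mapsto\ \tfrac{25}{289}\,\delta\,(0,5,-12).$$
Thus $u=0$ exactly at even times. ∎

### 3.2. Interpretation and discussion

The proof of Theorem 1 uses the inner product in one essential way. Averaging decreases a quadratic measure of disagreement, and the same quadratic decides who is linked. A link is thus created and destroyed at the same level of energy. Under another norm, a link can form in one direction and break in another, releasing energy on each round trip.

In $\mathbb R^d$ this cannot go on forever, because the group contracts. On a torus, a grid of large clusters can be held in place by its own tension. The next section builds a rotating device inside such a grid.

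## 4. General Norms: Perpetual Motion

Our main result is the following.

**Theorem 2** (Perpetual Motion). Suppose the norm is skew. There is an $L$ such that, for every lattice with $\sigma(\Gamma)\ge L$, there are a number of agents $n$, a constant $c>0$, and a nonempty open set of initial profiles in $(\mathbb R^d/\Gamma)^n$ from which one agent moves a distance of at least $c$ in every round.

We prove it in three steps. We find two directions that affect each other's length with opposite signs. We then construct a rotating trajectory in a simplified model built on those directions. Last, we show that the true dynamics track the simplified model for all time.

### 4.1. Two distinguished directions

If the norm is differentiable at $p\neq 0$, its derivative $\varphi$ is the unique linear functional satisfying $|\varphi|\le\|\cdot\|$ and $\varphi(p)=\|p\|$. As for any convex function, the points of differentiability are dense.

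**Lemma 1.** If the norm is skew, there are unit vectors $p_1,p_2$ at which it is differentiable, with derivatives $\varphi_1,\varphi_2$, such that
$$\varphi_1(p_2)=-a,\qquad\varphi_2(p_1)=b,\qquad 0<a\le\tfrac1{10},\quad 0<b<1.$$

*Proof.* Take unit vectors with $x\perp y$ but not $y\perp x$. Replacing $x$ by $-x$ if necessary, we have $\|y-rx\|<1$ for some $r>0$. For small $\delta>0$, the vectors $p=x-\delta y$ and $q=y-\delta x$ satisfy
$$\|q-rp\|<\|q\|,\qquad\|p+\delta q\|=1-\delta^2<\|p\|.$$
The strict inequalities $\|q-rp\|<\|q\|$ and $\|p+\delta q\|<\|p\|$ survive a small change in $p$. So we may assume that the norm has a derivative $\varphi_1$ at $p$. The second inequality gives $\varphi_1(q)<0$.

By the first inequality and the convexity of $t\mapsto\|q+tp\|$, every $q'=q+tp$ with $t\ge0$ satisfies $\|q'-rp\|<\|q'\|$ and $\|q'\|\ge\|q\|$. Since $\varphi_1(q')=\varphi_1(q)+t\|p\|$, we can choose $t$ so that
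$$\|q'-rp\|<\|q'\|,\qquad-\|q'\|/10<\varphi_1(q')<0.$$
These conditions are open, so after moving $q'$ slightly we may assume that the norm has a derivative $\varphi_2$ there. The first condition gives $\varphi_2(p)>0$.

Normalize $p$ and $q'$ to obtain $p_1$ and $p_2$. Then $0<b\le1$. If $b=1$, uniqueness would give $\varphi_2=\varphi_1$, contradicting $\varphi_1(p_2)<0$. ∎

We fix these vectors from now on. They are linearly independent, because the matrix
$$T=\bigl(\varphi_k(p_l)\bigr)_{k,l}=\begin{pmatrix}1&-a\\ b&1\end{pmatrix}$$
is invertible. Its eigenvalues are $1\pm i\sqrt{ab}$, and this is the source of the rotation.

### 4.2. A reduced model

The reduced model has sixteen *cells*, indexed by $z\in(\mathbb Z/4\mathbb Z)^2$. Let $e_1,e_2$ be the standard generators. Each cell contains finitely many *groups*, whose nonnegative masses sum to $2$. Each group $g$ has a *state* $y_g\in\operatorname{span}(p_1,p_2)$. Define thresholds
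$$\theta_1=1-\tfrac a8,\qquad\theta_2=1+\tfrac{3b}8.$$

**Definition 2.** A group $g$ in cell $z$ and a group $g'$ in cell $z+e_k$ are *separated* if $\varphi_k(y_{g'}-y_g)>\theta_k$. For $g$ in cell $z$, let $M_k^\pm(g)$ be the total mass in cell $z\pm e_k$ that is separated from $g$. The *reduced dynamics* update all states simultaneously by
$$y_g'=\sum_{k=1}^2\bigl(M_k^-(g)-M_k^+(g)\bigr)p_k.\tag{4}$$

In words, a group is pulled equally by the four adjacent cells, and it is displaced away from any mass with which it loses contact.

**Proposition 2.** There is a choice of groups and masses for which the reduced dynamics have a trajectory along which one group changes its state in every round.

*Proof.* Set
$$m_1=\tfrac34,\qquad m_2=\tfrac14,\qquad\tau_k=\varphi_k(m_1p_1+m_2p_2),\qquad\beta_k=\theta_k-\tau_k.$$
Explicitly,
$$\tau_1=\tfrac34-\tfrac a4,\qquad\tau_2=\tfrac14+\tfrac{3b}4,\qquad\beta_1=\tfrac14+\tfrac a8,\qquad\beta_2=\tfrac34-\tfrac{3b}8.$$
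Thus $\tau_k,\beta_k\ge\frac14$ and $\theta_k+\beta_k=2-m_k$. Let $s=1/50$, let $J$ be a large integer, and put $h=s/(J+\frac12)$.

For each $k\in\{1,2\}$ we introduce the following groups. The initial state of each is the listed number times $p_k$.

| Group | Cell | Mass | State |
|---|---|---|---|
| $X^k$ | $0$ | $\beta_k+3s$ | $-\tau_k-\frac18$ |
| $B^k_-$ | $e_k$ | $\tau_k+\frac18-m_k-s$ | $\beta_k-3s$ |
| $B^k_j$, $-J\le j\le J$ | $e_k$ | $h$ | $\beta_k+jh$ |
| $B^k_+$ | $e_k$ | $m_k-s$ | $\beta_k+3s$ |
| $Z^k$ | $e_k$ | $\frac{15}8-\tau_k$ | $-6s$ |
| $A^k_l$, $-J\le l\le J-1$ | $2e_k$ | $h$ | $2-m_k+(l+\frac12)h$ |
| $A^k_l$, $l\in\{-J-1,J\}$ | $2e_k$ | $2s+\frac h2$ | $2-m_k+(l+\frac12)h$ |

These masses are positive, and those in cell $e_k$ sum to $2$. Every other cell has mass less than $2$, and we complete it with one *filler* group in state $0$. Finally, cell $0$ contains a group of mass zero, the *probe*. We write its state as
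$$-(m_1-c_1)p_1-(m_2-c_2)p_2,\qquad c_1,c_2\in\mathcal C=\{\pm\tfrac h2,\pm\tfrac{3h}2,\dots,\pm s\}.\tag{5}$$

Lemma A.1 in the appendix evaluates (4) for this configuration. It shows that all groups other than the probe keep their states. It also shows that the probe's next state again has the form (5), with $c_k'$ a point of $\mathcal C$ nearest to $(Tc)_k$.

It remains to study this map on $\mathcal C^2$. Define a norm by $|c|_*^2=bc_1^2+ac_2^2$, and note that
$$|Tc|_*=\sqrt{1+ab}\;|c|_*.$$
Put $r=s\sqrt{\min(a,b)}$, and take $J$ so large that
$$h<s\min(a,b),\qquad h\le(\sqrt{1+ab}-1)\,r.$$

Start from $c=(s,s)$. We claim that $|c|_*\ge r$ at all times. If $|(Tc)_k|\ge s$ for some $k$, then $|c_k'|=s$, and so $|c'|_*\ge r$. Otherwise each coordinate of $c'-Tc$ is at most $h/2$ in absolute value, and by induction
$$|c'|_*\ge\sqrt{1+ab}\;r-h\ge r.$$

Now suppose $c'=c$ and $c_1c_2>0$. Then $(Tc)_1-c_1=-ac_2$ points from $c_1$ toward $c_1-h\operatorname{sign}(c_1)$, which belongs to $\mathcal C$. Since $c_1$ is a nearest point, $a|c_2|\le h/2$. Hence $|c_2|<s$, so $c_2$ has neighbors in $\mathcal C$ on both sides. This in turn forces $b|c_1|\le h/2$. If $c_1c_2<0$, we get the same two inequalities in the opposite order. In either case
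$$|c|_*^2\le\frac{h^2}{4b}+\frac{h^2}{4a}<r^2,$$
which contradicts the claim. So the probe changes state in every round. ∎

### 4.3. From the reduced model to the torus

We need to know which points of the grid generated by $p_1,p_2$, and which centers of its cells, are within reach of the origin.

**Lemma 2.** Let $\alpha_1,\alpha_2$ be both in $\mathbb Z$ or both in $\mathbb Z+\frac12$. Then $\|\alpha_1p_1+\alpha_2p_2\|$ is less than $1$ for $\alpha=(0,0)$ and $\alpha=(\pm\frac12,\pm\frac12)$. It equals $1$ for $\alpha=(\pm1,0)$ and $\alpha=(0,\pm1)$. It exceeds $1$ in all other cases.

*Proof.* The case $\alpha_1\alpha_2=0$ is immediate. If $\|(p_1\pm p_2)/2\|=1$, a functional of norm one taking the value $1$ at this point also takes the value $1$ at $p_1$ and at $\pm p_2$. It must be $\varphi_1$, contradicting $a<1$.

In the remaining cases, suppose first that $\alpha_1\alpha_2<0$. If $|\alpha_1|\ge1$, applying $\varphi_1$ bounds the norm below by $|\alpha_1|+a|\alpha_2|>1$. Otherwise $|\alpha_1|=\frac12$ and $|\alpha_2|\ge\frac32$, and applying $\varphi_2$ bounds it below by $\frac32-\frac b2>1$. For $\alpha_1\alpha_2>0$, exchange the roles of the two indices and of $a$ and $b$. ∎

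*Proof of Theorem 2.* We begin by making the trajectory $y(t)$ of Proposition 2 tolerant of errors. It visits finitely many states. Increasing $\theta_1$ and $\theta_2$ slightly therefore changes no separation relation and removes all ties. With these new thresholds, there is an $\eta>0$ such that at all times:

- each quantity $\varphi_k(y_{g'}-y_g)$ in Definition 2 differs from $\theta_k$ by at least $3\eta$;
- the probe's state changes by at least $3\eta$ in norm.

Next, replace all masses, including the probe's, by positive rationals. Keep each cell's total equal to $2$, and keep the sum of the absolute changes below $\eta/2$. For a given separation relation, this alters the right side of (4) by at most $\eta/2$ in norm.

**The population.** Extend $p_1,p_2$ to a basis $p_1,\dots,p_d$ such that every nonzero integer combination of $p_3,\dots,p_d$ has distance at least $3$ from $\operatorname{span}(p_1,p_2)$. For a small rational $\varepsilon>0$, let $\Lambda_\varepsilon$ be the lattice with basis
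$$4(1-\varepsilon\theta_1)p_1,\quad4(1-\varepsilon\theta_2)p_2,\quad p_3,\dots,p_d.$$
Let $S$ be any linear map with $\|S-I\|\le\varepsilon^2$ in operator norm, and set $v_k=(1-\varepsilon\theta_k)Sp_k$ for $k=1,2$. All estimates below are uniform in $S$ and in time.

For each $z\in\mathbb Z^2$, place an *anchor* of mass $1/(4\varepsilon)$ at $z_1v_1+z_2v_2$. For each group $g$ of cell $z$ mod $4$, place its mass at
$$(z_1+\tfrac12)v_1+(z_2+\tfrac12)v_2+\varepsilon Sy_g(0).$$
Repeat this planar population periodically under $S\Lambda_\varepsilon$. Distinct parallel planes are more than $2$ apart. Hence agents never leave their plane, and it suffices to follow one plane.

The dynamics preserve periodicity. We can therefore write the positions of anchors and groups at time $t$ uniquely as
$$z_1v_1+z_2v_2+w(t)+q_z(t),\qquad(z_1+\tfrac12)v_1+(z_2+\tfrac12)v_2+w(t)+\varepsilon\tilde y_g(t),$$
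where $q_z$ depends on $z$ mod $4$ and its sixteen values sum to zero. Let $|q|$ be the standard Euclidean norm of the array of these sixteen vectors. We claim that, for small $\varepsilon$,
$$|q(t)|\le\varepsilon^{3/2},\qquad\|\tilde y_g(t)-y_g(t)\|\le\eta\quad\text{for all }g\text{ and }t.\tag{6}$$
This holds at $t=0$. Suppose it holds at time $t$.

**The links.** The vector between any two agents is $\alpha_1p_1+\alpha_2p_2+O(\varepsilon(1+|\alpha_1|+|\alpha_2|))$, with $\alpha$ as in Lemma 2. That lemma decides every link, with a margin independent of $\varepsilon$, except when the vector is close to $\pm p_k$.

Adjacent anchors are at distance $1-\varepsilon\theta_k+O(\varepsilon^{3/2})$, so they are linked. For groups $g,g'$ in cells $z$ and $z+e_k$, differentiability at $p_k$ shows that their distance is
$$\|v_k+\varepsilon(\tilde y_{g'}-\tilde y_g)\|=1+\varepsilon\bigl(\varphi_k(\tilde y_{g'}-\tilde y_g)-\theta_k\bigr)+o(\varepsilon).$$
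By (6) and the choice of $\eta$, they are linked exactly when they are not separated in $y(t)$. Moreover, their distance differs from $1$ by at least $\eta\varepsilon/2$.

So an anchor sees itself, four adjacent anchors, and all groups in the four cells around it. A group sees the four anchors at the corners of its cell, all groups in its own cell, and the unseparated groups in the four adjacent cells.

**The anchors' update.** An anchor sees total mass $5/(4\varepsilon)+8$. The four cells around it have equal masses, so the offsets of their centers cancel. Its new position relative to $z_1v_1+z_2v_2+w(t)$ is therefore
$$(1+32\varepsilon/5)^{-1}(Hq)_z+O(\varepsilon^2),$$
where $H$ averages over $z$ and its four neighbors in $(\mathbb Z/4\mathbb Z)^2$. The matrix $H$ is symmetric, with eigenvalues
$$\tfrac15\bigl(1+2\cos(\pi j/2)+2\cos(\pi l/2)\bigr),\qquad j,l\in\{0,1,2,3\}.$$
It preserves arrays with sum zero, and has norm $3/5$ on them. Hence
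$$w(t+1)-w(t)=O(\varepsilon^2),\qquad|q(t+1)|\le\tfrac35\varepsilon^{3/2}+O(\varepsilon^2)\le\varepsilon^{3/2}.$$

**The groups' update.** A group $g$ sees total mass $1/\varepsilon+O(1)$. Measure positions from the center of its cell, shifted by $w(t)$, and consider the mass-weighted sum of the positions it sees. The anchors contribute $O(\varepsilon^{1/2})$, because the four corner offsets cancel. Its own cell contributes $O(\varepsilon)$. The adjacent cells contribute
$$\sum_k\bigl[(2-M_k^+)-(2-M_k^-)\bigr]v_k+O(\varepsilon)=\sum_k(M_k^--M_k^+)p_k+O(\varepsilon),$$
where $M_k^\pm$ are computed from $y(t)$ with the rational masses. Dividing by the total mass and subtracting the change in $w$ gives
$$\|\tilde y_g(t+1)-y_g(t+1)\|\le\eta/2+O(\varepsilon^{1/2})\le\eta.$$

This proves (6). Fix $\varepsilon$ small enough for all these estimates. In every round the probe then moves at least $\varepsilon(3\eta-2\eta)-O(\varepsilon^2)\ge\eta\varepsilon/2$.

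**Fitting the population to $\Gamma$.** By Hermite's reduction theorem, $\Gamma$ has a basis with $\prod_i|\gamma_i|\le C_d\det\Gamma$, where $|\cdot|$ is the standard Euclidean norm and $C_d$ depends only on $d$. By Cramer's rule and Hadamard's inequality, the dual basis vectors have lengths at most $C_d/|\gamma_i|=O(1/\sigma(\Gamma))$.

Let $U$ be the linear map sending each $\gamma_i$ to a nearest point of $\Lambda_\varepsilon$. The vectors $U\gamma_i-\gamma_i$ are bounded independently of $\Gamma$, so $\|U-I\|=O(1/\sigma(\Gamma))$. For $\sigma(\Gamma)$ at least some $L$, the map $S=U^{-1}$ therefore exists and satisfies $\|S-I\|\le\varepsilon^2$. Since $\Gamma\subset S\Lambda_\varepsilon$, our population is $\Gamma$-periodic. Clearing denominators in the masses yields a profile of finitely many agents on $\mathbb R^d/\Gamma$.

Along its trajectory, all distances stay uniformly away from $1$. Apply Fact 1 with a sufficiently small $\kappa\le\eta\varepsilon/8$. From every initial profile within $\kappa$ of ours, an agent of the probe moves at least $\eta\varepsilon/4$ in every round. ∎

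### 4.4. An implication: convergence characterizes inner products

**Corollary 1.** Let $d\ge3$ with any norm, or let $d=2$ with an $\ell^p$ norm, $1\le p\le\infty$. The following are equivalent:

1. The norm is Euclidean.
2. All trajectories converge on every torus satisfying Assumption 1.
3. There are tori with arbitrarily large $\sigma(\Gamma)$ on which, for every $n$, almost every initial profile has a convergent trajectory.

*Proof.* Theorem 1 shows that the first statement implies the second, which plainly implies the third. If the first fails, the norm is skew, by Fact 2 or the examples following it. Theorem 2 then contradicts the third, since a nonempty open set has positive measure. ∎

## 5. Conclusion

In $\mathbb R^d$, mutual influence is enough to make averaging converge, and the choice of norm plays no role in that conclusion. On a torus, the norm decides whether the conclusion holds. An inner product supplies an energy, and its spectral decomposition gives geometric convergence whatever the network does. A skew norm permits a rotation that persists forever.

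Two questions remain. Our construction needs two directions whose effects on each other have opposite signs, so it says nothing about non-Euclidean Radon norms in the plane. It also uses a large population, and we do not know the smallest number of agents that can sustain perpetual motion under the maximum norm.

## Appendix A. Calculations for the Reduced Model

**Lemma A.1.** Consider the configuration in the proof of Proposition 2, with the probe in any state of the form (5). The update (4) leaves the state of every other group unchanged. The probe's new state has the form (5), with $c_k'$ a point of $\mathcal C$ nearest to $(Tc)_k$.

*Proof.* We first list the separated pairs. Fix $k$, let $\bar k$ be the other index, and write $\zeta_k=(Tc)_k$. Then $|\zeta_k|<2s$.

*Cells $0$ and $e_k$.* The value $\xi=\varphi_k(y_g)$ is $-\tau_k-\frac18$ for $X^k$ and $-\tau_k+\zeta_k$ for the probe. For the filler and for $X^{\bar k}$, it lies in $[-\tau_k+\frac18,\frac18]$. Indeed, for the filler it is $0$. For $X^{\bar k}$ it is $a(\tau_2+\frac18)\in[0,\frac9{80}]$ when $k=1$. When $k=2$ it is negative and equals
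$$-b(\tau_1+\tfrac18)\ge-\tfrac{7b}8\ge-\tau_2+\tfrac18.$$
A group with value $\xi$ is separated from the $B^k$-group in state $(\beta_k+u)p_k$ exactly when $u>\xi+\tau_k$. Here $|u|\le3s<\frac18$. Thus:

- $X^k$ is separated from all the $B^k$-groups;
- the filler and $X^{\bar k}$ are separated from none;
- the probe is separated from $B^k_+$ and from those $B^k_j$ with $jh>\zeta_k$, but not from $B^k_-$.

No group in cell $0$ is separated from $Z^k$, since $-6s-\xi\le\tau_k+\frac18<\theta_k$.

*Cells $e_k$ and $2e_k$.* Since $2-m_k=\theta_k+\beta_k$, the group $A^k_l$ is separated from a group in state $(\beta_k+u)p_k$ exactly when $u<(l+\frac12)h$. These groups are $Z^k$, $B^k_-$, and the $B^k_j$ with $j\le l$. The filler of cell $2e_k$ is separated from none of the groups in cell $e_k$, as $6s<\theta_k$.

*All other adjacent cells.* Cell $3e_k=-e_k$ contains only a filler. It is separated from nothing in cell $2e_k$, where $\varphi_k\ge0$, and from nothing in cell $0$, where $\varphi_k\le\frac18$. The cells adjacent to $e_k$ and $2e_k$ in direction $\bar k$ also contain only fillers. No separation occurs there, because on cells $e_k$ and $2e_k$ the value of $|\varphi_{\bar k}|$ is at most
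$$b(\tfrac54+s)<\theta_2\quad(k=1),\qquad a(\tfrac74+s)<\theta_1\quad(k=2).$$
Every remaining pair of adjacent cells contains only fillers.

We now evaluate (4). Fillers are separated from nothing and stay at $0$. Each group with superscript $k$ has separations only in direction $k$, so its new state is a multiple of $p_k$. Since $(2J+1)h=2s$, the $B^k$-groups have total mass $\tau_k+\frac18$ and the $A^k$-groups have total mass $6s$. The new multiples are
$$\begin{aligned}
X^k&:\quad-\tau_k-\tfrac18,\\
Z^k&:\quad-6s,\\
B^k_-&:\quad(\beta_k+3s)-6s=\beta_k-3s,\\
B^k_j&:\quad(\beta_k+3s)-\bigl[(J-j)h+2s+\tfrac h2\bigr]=\beta_k+jh,\\
B^k_+&:\quad\beta_k+3s,\\
A^k_l&:\quad2-(m_k-s)-(J-l)h=2-m_k+(l+\tfrac12)h.
\end{aligned}$$
These are the original states.

For the probe, $M_k^-=0$ and $M_k^+=m_k-s+h\,\#\{j:|j|\le J,\ jh>\zeta_k\}$. Hence
$$c_k'=s-h\,\#\{j:|j|\le J,\ jh>\zeta_k\}.$$
This equals $(j+\frac12)h$ when $jh\le\zeta_k<(j+1)h$ with $-J\le j<J$. It equals $s$ when $\zeta_k\ge Jh$, and $-s$ when $\zeta_k<-Jh$. In each case it is a point of $\mathcal C$ nearest to $\zeta_k$. ∎
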